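\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prto}{\overset{\Pr}{\to}}
\newcommand{\sS}{\mathfrak{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}

\title{The frozen tridiagonal model for Dyson Brownian motion\\ through Chebyshev moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $n\times n$ Jacobi matrix whose eigenvalues follow
$\beta$-Dyson Brownian motion and whose spectral weights stay fixed.
Holcomb and Paquette described the limit of its upper left corner as
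$n\to\infty$ by a linear differential equation with a constant Gaussian
forcing. We give a short proof of their theorem, for every $\beta>0$, that
does not use the stochastic differential equation for the matrix. To first
order, the entries are the Chebyshev moments of the spectral measure. The
eigenvalues contribute to these moments a deterministic term that decays
exponentially, and the weights contribute a Gaussian term that does not
depend on time.

The published statement needs two corrections. Its off-diagonal drift has
incorrect coefficients, and its hypothesis must rule out initial eigenvalues
that escape to infinity. We give a counterexample for each and prove the
corrected theorem, with the initial value and the covariance of the forcing
in closed form.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brownian motion model of Dyson \cite{Dyson} describes $n$ particles on
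the line that repel one another and are held together by a potential. For the
potential $V(x)=2x^2$ it reads
\begin{equation}\label{eq:dbm}
 d\lambda_{i,t}=\sqrt{\frac2\beta}\,dZ_{i,t}
 -\biggl(2\lambda_{i,t}-\sum_{j\ne i}\frac1{\lambda_{i,t}-\lambda_{j,t}}\biggr)dt,
 \qquad 1\le i\le n,
\end{equation}
where the $Z_i$ are independent standard Brownian motions. C\'epa and
L\'epingle \cite{CL} showed that for every $\beta>0$ there is a unique strong
solution with $\lambda_{1,t}\le\dots\le\lambda_{n,t}$, along which the
singular drift is locally integrable in time. In particular the particles are
distinct at almost every time. For $\beta\ge1$ they are distinct at all
positive times. The invariant law is the $\beta$-Hermite ensemble, with
density proportional to
\begin{equation}\label{eq:hermite}
 \prod_{i<j}|\lambda_i-\lambda_j|^\beta\,e^{-\beta\sum_i\lambda_i^2}.
\end{equation}

The global behavior of this flow is well understood. Rogers and Shi
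\cite{RS} derived the semicircle law from It\^o's formula for linear
statistics. Gaussian fluctuations were obtained by Israelsson \cite{Isr},
Bender \cite{Bender} and Unterberger \cite{Unt}. In the Hermitian case,
Cabanal-Duvillard \cite{CD} found that the Chebyshev polynomials diagonalize
the fluctuation process. Nakano, Trinh and Trinh \cite{NTT} treat the high
temperature regime by working directly with the moment processes.

The ensemble \eqref{eq:hermite} is also the spectrum of a random Jacobi matrix
\begin{equation}\label{eq:jacobi}
 A=\begin{bmatrix}
 b_1&a_1&&\\
 a_1&b_2&\ddots&\\
 &\ddots&\ddots&a_{n-1}\\
 &&a_{n-1}&b_n
 \end{bmatrix},\qquad a_k>0.
\end{equation}
The \emph{spectral weights} $q_1^2,\dots,q_n^2$ of $A$ are the squared first
coordinates of its unit eigenvectors, listed in increasing order of the
eigenvalues. Its \emph{spectral measure} is $\sum_iq_i^2\delta_{\lambda_i}$.
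Every probability measure with exactly $n$ atoms is the spectral measure of
exactly one matrix \eqref{eq:jacobi}.

\begin{proposition}[Dumitriu--Edelman, \cite{DE}]\label{prop:DE}
Let the entries of $A$ be independent, with
\begin{equation}\label{eq:DE}
 b_k\sim\mathcal N\bigl(0,\tfrac1{2\beta}\bigr),\qquad
 a_k\sim\tfrac1{2\sqrt\beta}\,\chi_{\beta(n-k)}.
\end{equation}
Then the eigenvalues have law \eqref{eq:hermite}. The weights are independent
of the eigenvalues and satisfy
\begin{equation}\label{eq:dirichlet}
 (q_1^2,\dots,q_n^2)\sim\operatorname{Dirichlet}(\tfrac\beta2,\dots,\tfrac\beta2).
\end{equation}
\end{proposition}

A tridiagonal model for \eqref{eq:dbm} is therefore specified by a choice of
evolution for the weights. In the \emph{frozen model} of Holcomb and Paquette
\cite[Section 5.1]{HP} the weights are constant, so that $A_t$ is the Jacobi
matrix with spectral measure $\sum_iq_i^2\delta_{\lambda_{i,t}}$. They derive
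a stochastic differential equation for $A_t$ by solving a commutator equation
in terms of orthogonal polynomials. They then obtain the large $n$ limit of
the corner of $A_t$ from an asymptotic expansion of the coefficients of that
equation, in which terms of order $\sqrt n$ must be shown to cancel. We know
of no other proof. Edelman, Jeong and Nissim \cite{EJN} study a different
model, the Householder tridiagonalization of the GOE process. There the
weights move, and the entries converge to independent Ornstein--Uhlenbeck
processes.

\subsection{Notation}

We write $\rho(f)=\int f\,d\rho$. Put $x_{i,t}=\lambda_{i,t}/\sqrt n$ and
\[
 L_t=\frac1n\sum_{i=1}^n\delta_{x_{i,t}},\qquad
 \mu_t=\sum_{i=1}^nq_i^2\delta_{x_{i,t}},
\]
so that $\mu_t$ is the spectral measure of $A_t/\sqrt n$. At a time when
particles coincide, $\mu_t$ has fewer than $n$ atoms, and we pad its Jacobi
matrix with zeros. This convention has no effect on the results.

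Let $\sS$ be the semicircle law $\frac2\pi\sqrt{1-x^2}\,dx$ on $[-1,1]$, and
let $F$ be its distribution function. The Chebyshev polynomials of the first
and second kind are $T_m$ and $U_m$, with $U_{-1}=0$. The $U_m$, $m\ge0$, are
orthonormal for $\sS$, and so $\sS(U_m)=0$ for $m\ge1$. The semi-infinite
Jacobi matrix of $\sS$ is denoted by $D$. It has $b_k=0$ and $a_k=\frac12$
for all $k$.

The \emph{$M$-corner} of a matrix is its upper left $M\times M$ block. Limits
are taken as $n\to\infty$, and $\Prto$ is convergence in probability.

\subsection{Goals and Results}

Our goal is to read the limit of $A_t$ directly from its spectral measure.
For a sequence $u=(u_m)_{m\ge1}$, let $\cJ(u)$ be the semi-infinite symmetric
tridiagonal matrix with entries
\[
 b_k=\tfrac12u_{2k-1},\qquad a_k=\tfrac14u_{2k}.
\]
For a symmetric tridiagonal $X$ with diagonal $(b_k)$ and off-diagonal
$(a_k)$, let $\cF(X)$ be the symmetric tridiagonal matrix with
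\begin{equation}\label{eq:F}
 \cF(X)_{\ell,\ell}=-(4\ell-2)b_\ell+4\sum_{j=1}^{\ell-1}b_j,\qquad
 \cF(X)_{\ell+1,\ell}=-4\ell a_\ell+4\sum_{j=1}^{\ell-1}a_j.
\end{equation}
Each corner of $\cF(X)$ depends only on the same corner of $X$. Hence the
differential equations below are finite linear systems on each corner.

\begin{theorem}\label{thm:main}
Let $\beta>0$ and let $A_t$ be the frozen model. Suppose that there are real
numbers $\nu=(\nu_m)_{m\ge1}$ such that
\begin{equation}\label{eq:hyp}
 \sqrt n\,L_0(U_m)\Prto\nu_m\qquad\text{for every }m\ge1.
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that the weights satisfy \eqref{eq:dirichlet}. Then every
corner of $A_t-\sqrt nD$ converges in law, uniformly on bounded time
intervals, to the same corner of the solution of
\begin{equation}\label{eq:limit}
 dX_t=\bigl(\cF(X_t)-\sqrt\beta\,\cG\bigr)dt,\qquad X_0=\cJ(\nu)+\cJ(\xi).
\end{equation}
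Here the $\xi_m$ are independent $\mathcal N(0,2/\beta)$ variables and
$\cG=\beta^{-1/2}\cF(\cJ(\xi))$. Thus $\cG$ is centered Gaussian and constant
in time. Its diagonal and off-diagonal are independent, and
\begin{equation}\label{eq:cov}
\begin{aligned}
 \Exp\,\cG_{k,k}\cG_{\ell,\ell}
   &=\frac2{\beta^2}\bigl((4k^2-1)\delta_{k,\ell}-2\bigr),\\
 \Exp\,\cG_{k+1,k}\cG_{\ell+1,\ell}
   &=\frac2{\beta^2}\bigl(k(k+1)\delta_{k,\ell}-1\bigr).
\end{aligned}
\end{equation}
\item[(ii)] Suppose instead that $q_i^2=1/n$ for all $i$. Then the
convergence holds in probability, and the limit solves
\[
 dX_t=\cF(X_t)\,dt,\qquad X_0=\cJ(\nu).
\]
\end{enumerate}
If $\nu=0$, the limit is constant in time. If $A_0$ is the matrix
\eqref{eq:DE}, then \eqref{eq:hyp} holds with $\nu=0$.
\end{theorem}

\subsubsection{Comparison with the original statement}

Theorem \ref{thm:main} is \cite[Theorem 2]{HP} with two corrections, and the
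statement printed there is false without either one. We have also fixed the
sign of the resolvent in \eqref{eq:stieltjes} below and the scaling in
\eqref{eq:DE}. The two examples that follow use flat weights and the
quantiles $\gamma_i\in[-1,1]$ defined by $F(\gamma_i)=i/n$. These satisfy
$\frac1n\sum_if(\gamma_i)=\sS(f)+O(1/n)$ for $f\in C^1[-1,1]$.

\medskip\noindent\emph{The hypothesis.}
The assumption in \cite{HP} is that, for a signed measure $\nu$ on $[-1,1]$,
\begin{equation}\label{eq:stieltjes}
 \sqrt n\int\frac{(L_0-\sS)(dx)}{x-z}\Prto\int\frac{\nu(dx)}{x-z}
\end{equation}
uniformly on compact subsets of $\C\setminus[-1,1]$. Their proof also uses
that for some $K\ge1$ we have $\max_i|x_{i,0}|\le K$ with probability tending
to one. Given this bound, integrating \eqref{eq:stieltjes} against $U_m(z)$
over the circle $|z|=K+1$ yields \eqref{eq:hyp} with $\nu_m=\nu(U_m)$. So
Theorem \ref{thm:main} covers their setting. It requires neither the bound
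nor independence of the weights and eigenvalues.

The condition \eqref{eq:stieltjes} alone is not enough. Take
$x_{i,0}=\gamma_i$ for $i<n$ and $x_{n,0}=n$. Then \eqref{eq:stieltjes} holds
with $\nu=0$, but the first entry of $A_0$ is $\sqrt nL_0(x)\sim\sqrt n$.

\medskip\noindent\emph{The drift.}
The diagonal of \eqref{eq:F} agrees with \cite{HP}. The off-diagonal is
printed there as
\begin{equation}\label{eq:printed}
 -2(\ell+1)a_\ell-2\ell a_{\ell-1}+4\sum_{j=1}^{\ell-2}a_j,
\end{equation}
which differs from \eqref{eq:F} when $\ell\ge2$. To separate the two, take
the dilation $x_{i,0}=(1+2/\sqrt n)\gamma_i$. The spectrum is bounded, and
\eqref{eq:stieltjes} holds for the finite signed measure determined by
$\nu(f)=2\sS(xf')$. From \eqref{eq:cheb1} below one finds $\nu_{2k-1}=0$ and
$\nu_{2k}=4$, so the limit starts at $X_0=2D$. Since $\cF(D)=-4D$, Theorem
\ref{thm:main} gives $X_t=2e^{-4t}D$, and the dilation simply relaxes at rate
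$4$. In particular the entry $a_2$ has initial slope $-4$, whereas
\eqref{eq:printed} would give $-10$.

\subsection{Organization}

The proof has three steps. Section \ref{sec:jacobi} shows that to first order
$A_t-\sqrt nD$ is $\cJ$ applied to the sequence $\sqrt n\mu_t(U_m)$. We then
write
\begin{equation}\label{eq:split}
 \sqrt n\,\mu_t(U_m)=\sqrt n\,L_t(U_m)+\sqrt n\,(\mu_t-L_t)(U_m).
\end{equation}
Section \ref{sec:eigenvalues} finds the limit of the first term by It\^o's
formula. Section \ref{sec:weights} shows that the second term is
asymptotically constant in time, because the particles keep their order.
Section \ref{sec:convergence} combines the steps. Beyond textbook material
and the facts recalled above, the only result we use is Lamperti's invariance
principle.

Each step has precedents. Computing recurrence coefficients from modified
moments is classical \cite{Gautschi}, and a much more general perturbation
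theory is in \cite{DT}. The passage between fluctuations of entries and of
moments is used in \cite{DN,Duy}. A Chebyshev approximation of the entries
close to Lemma \ref{lem:linear} is the first step of \cite{EJN}. Section
\ref{sec:eigenvalues} uses the It\^o formula of \cite{RS} with the test
functions of \cite{CD}. The time-changed partial sum process in Section
\ref{sec:weights} comes from the study of eigenvectors in \cite{Sil,BMP}.
Finally, \cite[Section 6.2]{HP} already contains the splitting
\eqref{eq:split} for Stieltjes transforms, the time-independent limit of its
second term, and the use of moments to prove tightness of the entries. Our
point is that the moments also identify the limit, so the matrix equation is
not needed.

\section{Jacobi matrices near the semicircle}\label{sec:jacobi}

\subsection{Chebyshev polynomials}

We use the following standard identities, for $m\ge1$ and $0\le j\le k$:
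\begin{gather}
 2T_m=U_m-U_{m-2},\qquad T_m'=mU_{m-1},\qquad 2xU_{m-1}=U_m+U_{m-2},
 \label{eq:cheb1}\\
 U_jU_k=U_{k-j}+U_{k-j+2}+\dots+U_{k+j},\label{eq:cheb2}\\
 \frac{U_{m-1}(x)-U_{m-1}(y)}{x-y}=2\sum_{j=0}^{m-2}U_j(x)U_{m-2-j}(y).
 \label{eq:cheb3}
\end{gather}
For the last one, the generating function
$g(x)=\sum_mU_m(x)w^m=(1-2xw+w^2)^{-1}$ satisfies
$g(x)-g(y)=2w(x-y)g(x)g(y)$, and we compare coefficients of $w^{m-1}$.

\subsection{Linearization}

Let $\mu$ be a finitely supported probability measure with more than $M$
atoms. Its orthonormal polynomials $p_0=1,p_1,\dots,p_M$ and the entries of
its Jacobi matrix are related by
$xp_{k-1}=a_kp_k+b_kp_{k-1}+a_{k-1}p_{k-2}$, where $p_{-1}=0$. By induction,
\begin{equation}\label{eq:monic}
 a_1\cdots a_k\,p_k(x)=x^k-(b_1+\dots+b_k)x^{k-1}+\cdots.
\end{equation}

\begin{lemma}\label{lem:linear}
Fix $M\ge1$. Let $\mu$ be a finitely supported probability measure, and put
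$\eps=\max_{1\le m\le2M}|\mu(U_m)|$. If $\eps$ is small enough, then $\mu$
has more than $M$ atoms, and for $k\le M$,
\[
 b_k=\tfrac12\mu(U_{2k-1})+O(\eps^2),\qquad
 a_k=\tfrac12+\tfrac14\mu(U_{2k})+O(\eps^2).
\]
The threshold for $\eps$ and the implied constants depend only on $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:cheb2}, the Gram matrix $(\mu(U_jU_k))_{0\le j,k\le M}$ is
$I+O(\eps)$. For small $\eps$ it is positive definite, so $\mu$ has more than
$M$ atoms.

Let $P_k=U_k-\sum_{j<k}c_jU_j$ be orthogonal in $L^2(\mu)$ to all polynomials
of lower degree. The coefficients solve
$\sum_{j<k}\mu(U_iU_j)c_j=\mu(U_iU_k)$ for $i<k$. The right side is
$O(\eps)$, so
\[
 c_j=\mu(U_jU_k)+O(\eps^2),\qquad
 \mu(P_k^2)=\mu(P_kU_k)=\mu(U_k^2)+O(\eps^2).
\]
Now $U_k$ has leading term $2^kx^k$ and no term in $x^{k-1}$. Hence $P_k$ is
$2^k$ times the polynomial \eqref{eq:monic}. Comparing the coefficients of
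$x^{k-1}$ and the norms, and using \eqref{eq:cheb2} again, we obtain
\begin{align*}
 2\sum_{j=1}^kb_j&=c_{k-1}=\sum_{j=1}^k\mu(U_{2j-1})+O(\eps^2),\\
 \prod_{j=1}^k(2a_j)^2&=\mu(P_k^2)=1+\sum_{j=1}^k\mu(U_{2j})+O(\eps^2).
\end{align*}
Successive differences in the first line give $b_k$. Successive quotients in
the second give $(2a_k)^2=1+\mu(U_{2k})+O(\eps^2)$, and we take the square
root.
\end{proof}

\section{The eigenvalues}\label{sec:eigenvalues}

For $m\ge1$ put $y_{m,t}=\sqrt nL_t(U_m)$, and set $y_{0,t}=y_{-1,t}=0$.
Similarly set $\nu_0=\nu_{-1}=0$. The limit of $y_{m,t}$ will be
\begin{equation}\label{eq:nut}
 \nu_{m,t}=\sum_{\substack{1\le j\le m\\ j\equiv m\ (\mathrm{mod}\ 2)}}
 e^{-2jt}(\nu_j-\nu_{j-2}).
\end{equation}

\begin{proposition}\label{prop:eigenvalues}
Assume \eqref{eq:hyp}. Then for all $m\ge1$ and $t_0>0$,
\[
 \sup_{t\le t_0}|y_{m,t}-\nu_{m,t}|\Prto0.
\]
\end{proposition}

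\begin{proof}
Apply It\^o's formula to \eqref{eq:dbm} and symmetrize the interaction. For a
polynomial $f$ this gives
\begin{align*}
 dL_t(f)={}&\biggl(\frac12\iint\frac{f'(x)-f'(y)}{x-y}L_t(dx)L_t(dy)-2L_t(xf')\biggr)dt\\
 &+\frac1n\Bigl(\frac1\beta-\frac12\Bigr)L_t(f'')\,dt
 +\sqrt{\frac2{\beta n^3}}\sum_{i=1}^nf'(x_{i,t})\,dZ_{i,t}.
\end{align*}
Take $f=2T_m=U_m-U_{m-2}$. By \eqref{eq:cheb1} and \eqref{eq:cheb3}, the
bracket in the first line is
\[
 2m\biggl(\sum_{j=0}^{m-2}L_t(U_j)L_t(U_{m-2-j})-L_t(U_m)-L_t(U_{m-2})\biggr).
\]
Substitute $L_t(U_j)=\delta_{j,0}+y_{j,t}/\sqrt n$. The constant terms cancel,
and $z_{m,t}=y_{m,t}-y_{m-2,t}$ satisfies
\begin{equation}\label{eq:z}
 dz_{m,t}=-2m\,z_{m,t}\,dt+dR_{m,t},
\end{equation}
where $R_{m,0}=0$ and
\begin{align*}
 dR_{m,t}={}&\frac1{\sqrt n}\biggl(2m\sum_{j=0}^{m-2}y_{j,t}\,y_{m-2-j,t}
 +\Bigl(\frac2\beta-1\Bigr)L_t(T_m'')\biggr)dt\\
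 &+\frac2n\sqrt{\frac2\beta}\sum_{i=1}^nT_m'(x_{i,t})\,dZ_{i,t}.
\end{align*}

It remains to see that $R_m$ is negligible. Fix an even $r\ge2$, consider all
$m\le r$ together, and let
\[
 \tau=t_0\wedge\inf\Bigl\{t\ge0:\max_{m\le r}|y_{m,t}|\ge n^{1/8}\Bigr\}.
\]
Below, $C$ depends only on $r$ and $\beta$. For $t<\tau$ we have
$|L_t(U_j)|\le1$ for all $j\le r$, and so $|L_t(T_m'')|\le C$ and
$L_t(x^r)\le C$. The drift of $R_m$ is therefore at most $Cn^{-1/4}$ in
absolute value. Since $T_m'(x)^2\le C(1+x^r)^{2-2/r}$ and $2-2/r\ge1$, the
quadratic variation of $R_m$ grows at rate at most
\[
 \frac C{n^2}\sum_{i=1}^n(1+x_{i,t}^r)^{2-2/r}
 \le\frac C{n^2}\biggl(\sum_{i=1}^n(1+x_{i,t}^r)\biggr)^{2-2/r}\le Cn^{-2/r}.
\]
By Doob's inequality, $\sup_{t\le\tau}|R_{m,t}|\Prto0$.

Solving \eqref{eq:z} gives
\[
 |z_{m,t}-e^{-2mt}z_{m,0}|
 =\biggl|R_{m,t}-2m\int_0^te^{-2m(t-s)}R_{m,s}\,ds\biggr|
 \le2\sup_{s\le t}|R_{m,s}|.
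\]
As $y_m=z_m+z_{m-2}+\cdots$ and $z_{m,0}\Prto\nu_m-\nu_{m-2}$, it follows
that $\sup_{t\le\tau}|y_{m,t}-\nu_{m,t}|\Prto0$ for $m\le r$. In particular
$\max_{m\le r}|y_{m,\tau}|$ is tight. On the event $\tau<t_0$ it is at least
$n^{1/8}$, and hence $\Pr[\tau<t_0]\to0$.
\end{proof}

\section{The spectral weights}\label{sec:weights}

In this section the weights satisfy \eqref{eq:dirichlet}. For a function $w$
on $[0,1]$, write $[w]=\sup_{u\ne v}|w(u)-w(v)|/|u-v|^{1/3}$. Lamperti's
invariance principle \cite{Lamperti} has the following special case. Let
$\eta_1,\eta_2,\dots$ be i.i.d., with mean $0$, variance $1$ and all moments
finite. Let $W_n$ be the linear interpolation of
$W_n(k/n)=n^{-1/2}\sum_{i\le k}\eta_i$. Then $W_n$ converges in law to a
standard Brownian motion $W$ in the H\"older norm $\|w\|_\infty+[w]$.

Let $S_n$ be the linear interpolation of
\[
 S_n(k/n)=\sqrt n\sum_{i\le k}\Bigl(q_i^2-\frac1n\Bigr),\qquad0\le k\le n.
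\]
We may represent the weights as $q_i^2=Y_i/(Y_1+\dots+Y_n)$ with independent
Gamma$(\beta/2)$ variables $Y_i$. Taking $\eta_i=(Y_i-\beta/2)/\sqrt{\beta/2}$
gives
\[
 S_n(u)=\frac{n\sqrt{\beta/2}}{Y_1+\dots+Y_n}\bigl(W_n(u)-uW_n(1)\bigr).
\]
By the law of large numbers, $S_n$ converges in law to $\sqrt{2/\beta}\,B$ in
the H\"older norm, where $B(u)=W(u)-uW(1)$. In particular $[S_n]$ is tight.
Define
\[
 \xi_m^{(n)}=-\int_\R S_n(F(x))\,U_m'(x)\,dx.
\]
These variables do not depend on time. The integrand vanishes outside
$[-1,1]$, because $S_n(0)=S_n(1)=0$.

\begin{proposition}\label{prop:weights}
The variables $\xi_m^{(n)}$, $m\ge1$, converge jointly in law to independent
$\mathcal N(0,2/\beta)$ variables. If \eqref{eq:hyp} holds, then for all
$m\ge1$ and $t_0>0$,
\[
 \sup_{t\le t_0}\bigl|\sqrt n\,(\mu_t-L_t)(U_m)-\xi_m^{(n)}\bigr|\Prto0.
\]
\end{proposition}

\begin{proof}
The functions $h_m=U_m\circ F^{-1}$, $m\ge1$, are continuous and of bounded
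variation on $[0,1]$. They are orthonormal in $L^2[0,1]$ and have integral
zero. By the convergence of $S_n$ and integration by parts, the $\xi_m^{(n)}$
converge jointly in law to
\[
 -\sqrt{2/\beta}\int_0^1B\,dh_m=\sqrt{2/\beta}\int_0^1h_m\,dW.
\]
This proves the first claim.

Write $F_\rho$ for the distribution function of a probability measure $\rho$.
Since the particles are ordered, those in $(-\infty,x]$ carry the first
$nF_{L_t}(x)$ weights. Thus at every time,
\[
 \sqrt n\,(\mu_t-L_t)\bigl((-\infty,x]\bigr)=S_n(F_{L_t}(x)).
\]
Integration by parts gives
$\sqrt n(\mu_t-L_t)(U_m)=-\int S_n(F_{L_t}(x))U_m'(x)\,dx$, and so
\begin{equation}\label{eq:holder}
 \bigl|\sqrt n\,(\mu_t-L_t)(U_m)-\xi_m^{(n)}\bigr|\le[S_n]\,\Phi(L_t),
\end{equation}
where
\[
 \Phi(\rho)=\int_\R|F_\rho(x)-F(x)|^{1/3}\,|U_m'(x)|\,dx.
\]

Suppose that $\rho_k$ are probability measures all of whose moments converge
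to those of $\sS$. Then $F_{\rho_k}\to F$ pointwise, by the method of
moments. For large $k$, Markov's inequality gives
$|F_{\rho_k}(x)-F(x)|\le Cx^{-4m}$ on $|x|>1$. Hence $\Phi(\rho_k)\to0$ by
dominated convergence. Since the sequence was arbitrary, for each $\eps>0$
there is an $N$ such that $\Phi(\rho)<\eps$ whenever the first $N$ moments of
$\rho$ are within $1/N$ of those of $\sS$.

By Proposition \ref{prop:eigenvalues}, each moment of $L_t$ converges in
probability to that of $\sS$, uniformly in $t\le t_0$. Therefore
$\sup_{t\le t_0}\Phi(L_t)\Prto0$. As $[S_n]$ is tight, \eqref{eq:holder}
gives the second claim.
\end{proof}

\section{Convergence of the model}\label{sec:convergence}

\subsection{The limiting equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (i) and (ii)]
Fix $M$ and $t_0$. For flat weights we have $\mu_t=L_t$, and we set
$\xi^{(n)}=\xi=0$. In both cases, \eqref{eq:split} and Propositions
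\ref{prop:eigenvalues} and \ref{prop:weights} give
\[
 \sup_{t\le t_0}\,\max_{m\le2M}\,
 \bigl|\sqrt n\,\mu_t(U_m)-\nu_{m,t}-\xi_m^{(n)}\bigr|\Prto0.
\]
In particular $\sqrt n\sup_{t\le t_0}\max_{1\le m\le2M}|\mu_t(U_m)|$ is tight.
So with probability tending to one, Lemma \ref{lem:linear} applies to $\mu_t$
for all $t\le t_0$ at once. On that event the $M$-corner of $A_t$ is
continuous in $t\le t_0$, even when $\beta<1$. The error term of the lemma is
of order $1/n$, and so it still tends to zero after multiplication by
$\sqrt n$. Writing $H_t=\cJ((\nu_{m,t})_{m\ge1})$, we conclude that
\[
 \sup_{t\le t_0}\,\max_{k,\ell\le M}\,
 \Bigl|\bigl(A_t-\sqrt nD-H_t-\cJ(\xi^{(n)})\bigr)_{k,\ell}\Bigr|\Prto0.
\]
This proves the convergence, with limit $X_t=H_t+\cJ(\xi)$.

To find the equation for $X_t$, differentiate \eqref{eq:nut}. With $j$ running
over positive integers of the same parity as $m$, and with
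$\nu_{0,t}=\nu_{-1,t}=0$,
\[
 \frac d{dt}\nu_{m,t}=-\sum_{j\le m}2j\,(\nu_{j,t}-\nu_{j-2,t})
 =-2m\,\nu_{m,t}+4\sum_{j<m}\nu_{j,t}.
\]
For $m=2\ell-1$ and $m=2\ell$ these are the two formulas in \eqref{eq:F}.
Hence $\frac d{dt}H_t=\cF(H_t)$ and $H_0=\cJ(\nu)$, which gives
\[
 \frac d{dt}X_t=\cF(X_t)-\cF(\cJ(\xi)),\qquad X_0=\cJ(\nu)+\cJ(\xi).
\]
If $\nu=0$, then $H_t=0$ and $X_t$ is constant.

Finally, in case (i) the entries of $\cJ(\xi)$ on and below the diagonal are
independent. They have variance $\frac1{2\beta}$ on the diagonal and
$\frac1{8\beta}$ on the subdiagonal. By \eqref{eq:F}, the $k$-th diagonal
entry of $\sqrt\beta\,\cG$ has variance
$\frac1{2\beta}((4k-2)^2+16(k-1))$, and its covariance with any later diagonal
entry is $\frac1{2\beta}(-4(4k-2)+16(k-1))=-\frac4\beta$. On the subdiagonal
the corresponding values are $\frac1{8\beta}(16k^2+16(k-1))$ and
$\frac1{8\beta}(-16k+16(k-1))=-\frac2\beta$. This is \eqref{eq:cov}.
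\end{proof}

\subsection{The stationary start}

The last assertion of Theorem \ref{thm:main} is a weak form of the known
fluctuation theorem for the ensemble \eqref{eq:hermite} \cite{Joh,DE2}. For
completeness we include a proof, by the path counting method of \cite{DE2}.

\begin{lemma}\label{lem:stationary}
If $A_0$ is the matrix \eqref{eq:DE}, then $L_0(x^m)-\sS(x^m)=O(1/n)$ in $L^2$
for each $m\ge1$. In particular \eqref{eq:hyp} holds with $\nu=0$.
\end{lemma}

\begin{proof}
Let $J=A_0/\sqrt n$, so that $L_0(x^m)=\frac1n\sum_k(J^m)_{k,k}$. The term
$(J^m)_{k,k}$ is a sum over at most $3^m$ closed walks from $k$, each
contributing a product of $m$ entries of $J$. The quantity
$|\chi_d-\sqrt d|\le|\chi_d^2-d|/\sqrt d$ is bounded in every $L^p$, uniformly
in $d\ge\beta$. So each entry of $J$ is within $O(n^{-1/2})$, in every $L^p$,
of a constant in $[0,\frac12]$. It follows that each $(J^m)_{k,k}$ has
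variance $O(1/n)$. Terms whose indices differ by more than $2m$ are
independent, and therefore $\operatorname{Var}L_0(x^m)=O(n^{-2})$.

For the mean, a walk that uses a diagonal entry contributes $O(1/n)$, since
$\Exp J_{i,i}=0$ and $\Exp|J_{i,i}|^j=O(1/n)$ for $j\ge2$. This settles odd
$m$. If $m=2p$ and $m<k\le n-m$, there are $\binom{2p}p$ other walks, and each
crosses every edge an even number of times. The moments of $\chi^2$ give
$\Exp J_{i+1,i}^{2j}=4^{-j}(1-k/n)^j+O(1/n)$ for $|i-k|\le m$. The at most
$2m$ remaining values of $k$ have bounded means. Thus
\[
 \Exp L_0(x^{2p})=\binom{2p}p4^{-p}\int_0^1(1-u)^p\,du+O(1/n)
 =\sS(x^{2p})+O(1/n).\qedhere
\]
\end{proof}

\end{document}
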